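\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\fL}{{\mathfrak{L}}}
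\newcommand{\wot}{\textsc{wot}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\crv}{\operatorname{K}}
\newcommand{\elr}{\chi}
\newcommand{\prk}{\operatorname{pure\,rank}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}

\title{\normalsize\bf THE GAUSS-BONNET-CHERN FORMULA FOR A \\ NON-COMMUTING $N$-TUPLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{quote}
A pure row contraction of finite pure rank is known to be free when its curvature invariant equals its pure rank. This is shown to be the extreme case of a rigidity theorem which holds at every value of the invariant. The contractions of finite pure rank, pure or not, whose curvature invariant equals their Euler characteristic are determined. In the absence of null vectors they are exactly the graded ones. In general the difference of the invariants is comparable to a squared distance from the graded contractions, with the optimal constants $1$ and $(n+1)/(n-1)$. Positive curvature of any size forces the functional calculus of a pure contraction to be completely isometric. Finally, the joint range of the invariants is computed; in particular, they need not vanish together.
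\end{quote}

\vskip 1truecm

In \cite{Arv} Arveson attached a {\it curvature invariant} and an {\it Euler characteristic} to a contractive $n$-tuple of commuting operators. He showed that the two agree for graded pure tuples, an operator theoretic Gauss-Bonnet-Chern formula, and asked how far this formula extends. Fang \cite{Fang} established it for quotients by submodules generated by polynomials, and Wang, Zhang and Zhu \cite{WZZ1} recently found a necessary and sufficient condition (see also \cite{WZZ2}).

The non-commutative invariants $\crv(A)$ and $\elr(A)$ were introduced independently by Kribs \cite{Kri} and Popescu \cite{Pop_curv}. They satisfy
\[
0\leq \crv(A)\leq \elr(A)\leq \prk(A),
\]
and the central result of \cite{Kri} is that a non-zero pure contraction with $\crv(A)=\prk(A)<\infty$ is free. Popescu proved in addition that $\crv(A)=\elr(A)$ for quotients of Fock space by subspaces generated by homogeneous polynomials, and he later developed the theory on polyballs \cite{Pop_poly,Pop_euler}. The problem of deciding when $\crv(A)=\elr(A)$, raised in \cite[Remark 5.6]{Kri}, appears to have remained open. The purpose of this paper is to solve it. The freeness theorem turns out to be the top case of a phenomenon present at every level: an asymptotic equality between traces and ranks forces an exact homogeneous structure in each degree.

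The first section fixes notation and recalls the dilation theory. In the second section a canonical invariant subspace of {\it null vectors} is introduced. It carries no curvature, and factoring it out produces the {\it reduced part} of a contraction. The inequality on which the main theorem rests is also proved there.

The third section contains the main result, Theorem~\ref{main}. The invariants are equal precisely when the reduced part is graded and has the same Euler characteristic as $A$. Equivalently, for every $k$ the operator $\Phi^k(I)-\Phi^{k+1}(I)$ has the eigenvalue $1$ with multiplicity at least $\elr(A)n^k$. When the common value is the pure rank, this is the freeness theorem. For a finitely generated invariant subspace of Fock space the criterion is simpler still: the subspace must have finite co-dimension in a graded one.

In the fourth section the theorem is made quantitative. The difference $\elr(A)-\crv(A)$ is compared, with best possible constants, to the squared distance between $A$ and the graded contractions. The fifth section shows that a contraction with positive curvature contains an asymptotic copy of the free $n$-tuple, and so satisfies no relation. A question of Spronk recorded in \cite{Kri} is answered there.

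In the last section a family of examples is built from sequences of inner functions. Both invariants are given by infinite products, and in pure rank $m$ the pair $(\crv(A),\elr(A))$ fills the triangle $0\leq s\leq t\leq m$. In particular there is a contraction of pure rank one with $\crv(A)=0$ and $\elr(A)=1$, which settles the questions in \cite[Remark 5.12]{Kri}. The joint range is also found for subspaces generated by polynomials, for which the validity of the formula was asked about in \cite{Pop_euler}.

\begin{note}
The closest earlier results on the joint range are these. Every pair $(t,t)$ occurs \cite{Kri,Pop_curv}. In pure rank one there are examples with $0<\crv(A)<\varepsilon$ and $\elr(A)>1-\varepsilon$ \cite[Theorem 5.11]{Kri}, and with $\crv(A)<\elr(A)=1$ \cite[Lemma 2.10]{Pop_euler}. Several of the tools used here adapt known ones. The operator $Y$ below is an averaged form of the asymptotic limit of a single contraction, and the reduced part imitates the triangulation of Sz.-Nagy and Foia\c{s} \cite{SF}. The dual completely positive map which defines $Y$ is used in Popescu's work on curvature, for instance in \cite{Pop_sim}. Passing to leading terms is a standard algebraic device, and the count in Theorem~\ref{fredholm}$(iv)$ is in the spirit of Lewin's Schreier formula \cite{Lew}.
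\end{note}

%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}
%%%%%%%%%%%%%

Fix an integer $n\geq 2$. A {\it contraction} is an $n$-tuple $A=(A_1,\ldots,A_n)$ of operators on a Hilbert space $\H$ with $\sum_i A_iA_i^*\leq I$. It is also regarded as a row operator from $\H^{(n)}$ to $\H$. For a word $w=i_1\cdots i_k$ in the free semigroup $\F_n$ write $A_w=A_{i_1}\cdots A_{i_k}$ and $|w|=k$; the empty word is $e$. Put $\Phi(X)=\sum_i A_iXA_i^*$ and
\[
B_k=I-\Phi^k(I),\qquad D_k=B_{k+1}-B_k=\Phi^k(D_0)\qfor k\geq 0 .
\]
The contraction is {\it pure} if $\Phi^k(I)$ tends strongly to $0$, and is a {\it Cuntz} contraction if $\Phi(I)=I$. Its {\it pure rank} is the rank of $D_0=I-\Phi(I)$.

{\it All contractions in this paper have finite pure rank.} This is the same as asking that the Euler characteristic be finite. By \cite[Theorem 2.2 and Corollary 2.8]{Kri}, the limits
\begin{equation}\label{defs}
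\crv(A)=(n-1)\lim_{k\to\infty}\frac{\tr B_k}{n^k}\qand
\elr(A)=(n-1)\lim_{k\to\infty}\frac{\rk B_k}{n^k}
\end{equation}
exist and satisfy $0\leq\crv(A)\leq\elr(A)\leq\prk(A)$. Both are additive over direct sums. Taking differences in \eqref{defs} gives
\begin{equation}\label{diffs}
\crv(A)=\lim_{k\to\infty}\frac{\tr D_k}{n^k}\qand
\elr(A)=\lim_{k\to\infty}\frac{\rk B_{k+1}-\rk B_k}{n^k}.
\end{equation}

Fock space $\H_n=\ell^2(\F_n)$ has the orthonormal basis $\{\xi_w\}$, and finite linear combinations of these vectors are called polynomials. The creation operators are $L_i\xi_w=\xi_{iw}$ and $R_v\xi_w=\xi_{wv}$. The unital $\wot$-closed algebra generated by $L=(L_1,\ldots,L_n)$ is $\fL_n$. A contraction is {\it free} if it is unitarily equivalent to a multiple $L^{(m)}$.

By the Frazho-Bunce-Popescu theorem \cite{Pop_diln}, $A$ has a minimal isometric dilation $S=(S_1,\ldots,S_n)$ on a space $\K\supseteq\H$. The $S_i$ are isometries with pairwise orthogonal ranges, $\H^\perp$ is invariant for them, and the projection $P$ onto $\H$ satisfies $PS_w=A_wP$. Define projections
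\[
Q_k=I-\sum_{|w|=k}S_wS_w^*\qand P_k=Q_{k+1}-Q_k,
\]
and let $\K_k=\ran P_k=\sum_{|w|=k}\oplus\, S_w\K_0$. If $m=\prk(A)$, then $\dim\K_k=mn^k$. The subspace $\sum_k\oplus\,\K_k$ reduces $S$ to a copy of $L^{(m)}$, and it is all of $\K$ when $A$ is pure \cite[Lemma 1.5 and Proposition 1.6]{Kri}. Two identities will be used constantly. The first is
\begin{equation}\label{shift}
Q_{j+k}S_w=S_wQ_j\qfor |w|=k .
\end{equation}
The second follows from the co-invariance of $\H$:
\begin{equation}\label{compress}
B_k=PQ_k|_\H\qand D_k=PP_k|_\H .
\end{equation}
In particular $\ran B_k=PQ_k\K=\spn\{A_w\ran D_0:|w|<k\}$.

These identities do not depend on minimality. If $\M$ is an invariant subspace of $\H_n^{(m)}$, the compression of $L^{(m)}$ to $\H=\M^\perp$ will be called the {\it quotient by $\M$}. It is a pure contraction of pure rank at most $m$, and for it one may work with $S=L^{(m)}$. Then $\K_k$ is the space of homogeneous polynomials of degree $k$.

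\begin{defn}
A contraction $A$ is {\bf graded} if $\Phi^k(I)$ is a projection for every $k\geq 1$.
\end{defn}

For a single operator this is the power partial isometry condition of Halmos and Wallen \cite{HW}. By \eqref{compress},
\begin{equation}\label{offdiag}
B_k-B_k^2=PQ_k(I-P)Q_k|_\H ,
\end{equation}
so $A$ is graded if and only if $P$ commutes with every $Q_k$. Hence the quotient by $\M$ is graded exactly when $\M$ is generated by homogeneous polynomials, which is the class treated by Popescu. A general graded contraction is the direct sum of such a quotient and a Cuntz contraction. In the graded case $\tr B_k=\rk B_k$ for all $k$, and thus $\crv(A)=\elr(A)$.

%%%%%%%%%%%%%
\section{The Reduced Part of a Contraction}\label{S:reduced}
%%%%%%%%%%%%%

Equality of the invariants cannot force a contraction to be graded outright, since both vanish on every finite dimensional space. The first task is to isolate the part of a contraction which the curvature does not see.

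Let $\Psi(X)=\frac1n\sum_i A_i^*XA_i$. As each $A_i$ has norm at most one, the operators
\[
\Psi^k(I)=\frac{1}{n^k}\sum_{|w|=k}A_w^*A_w
\]
decrease strongly to a positive contraction $Y$, and $\Psi(Y)=Y$.

\begin{defn}
A vector $x$ in $\H$ is {\bf null} if
\[
\lim_{k\to\infty}\frac{1}{n^k}\sum_{|w|=k}\|A_wx\|^2=0 .
\]
The null vectors form the subspace $\N=\ker Y$. The contraction $A$ is {\bf reduced} if $\N=\{0\}$. The {\bf reduced part} $A'$ of $A$ is its compression to $\H'=\H\ominus\N$.
\end{defn}

The identity $(Yx,x)=\frac1n\sum_i(YA_ix,A_ix)$ shows that $\N$ is invariant, so $\H'$ is co-invariant. The contraction on the zero space counts as both reduced and graded.

\begin{lem}\label{reduce}
Let $A$ be a contraction. Then
\begin{itemize}
\item[$(i)$] the sequence $\tr D_k/n^k$ decreases to $\crv(A)=\tr(YD_0)$;
\item[$(ii)$] $A'$ is reduced, $\crv(A')=\crv(A)$ and $\elr(A')\leq\elr(A)$.
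\end{itemize}
\end{lem}

\Prf
For a finite rank operator $X$ one has $\tr\Phi^k(X)=n^k\tr(\Psi^k(I)X)$. Taking $X=D_0$ and using \eqref{diffs} proves $(i)$.

Let $P'$ be the projection of $\H$ onto $\H'$. Invariance of $\N$ gives $P'A_w=A'_wP'$, whence $\Psi^k(P')=\Psi_{A'}^k(I)\oplus 0$. Since $Y\leq P'\leq I$,
\[
Y=\Psi^k(Y)\leq\Psi^k(P')\leq\Psi^k(I),
\]
and so $\Psi^k(P')$ converges to $Y$. Thus the operator $Y$ belonging to $A'$ is the injective operator $Y|_{\H'}$, and $A'$ is reduced. By co-invariance, the operators $B_k$ and $D_k$ belonging to $A'$ are the compressions to $\H'$ of those belonging to $A$. This gives $\elr(A')\leq\elr(A)$, and also $\crv(A')=\tr(YP'D_0P')=\crv(A)$.
\bx

The next lemma converts information at infinity into information in a fixed degree. The reason is that a failure of $B_j$ to be a projection is copied $n^k$ times into degree $j+k$.

\begin{lem}\label{key}
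For every contraction $A$ and every $j\geq1$,
\[
\tr\bigl(Y(B_j-B_j^2)\bigr)\leq\frac{n^j}{n-1}\bigl(\elr(A)-\crv(A)\bigr).
\]
\end{lem}

\Prf
Consider the finite rank operators $X_j=PQ_j|_{\H^\perp}$ from $\H^\perp$ to $\H$. By \eqref{offdiag}, $X_jX_j^*=B_j-B_j^2$. The restrictions $T_w=S_w|_{\H^\perp}$ with $|w|=k$ are isometries of $\H^\perp$ with pairwise orthogonal ranges, and \eqref{shift} gives
\[
A_wX_j=PS_wQ_j|_{\H^\perp}=PQ_{j+k}S_w|_{\H^\perp}=X_{j+k}T_w .
\]
Therefore
\[
\Phi^k(B_j-B_j^2)=X_{j+k}\Bigl(\sum_{|w|=k}T_wT_w^*\Bigr)X_{j+k}^*\leq B_{j+k}-B_{j+k}^2 .
\]
(This is a form of the Schwarz inequality for $\Phi^k$.) Now $Y\leq\Psi^k(I)$, and $t-t^2\leq1-t$ for each non-zero eigenvalue $t$ of $B_{j+k}$. Hence
\[
\tr\bigl(Y(B_j-B_j^2)\bigr)\leq\frac{\tr\Phi^k(B_j-B_j^2)}{n^k}
\leq\frac{\rk B_{j+k}-\tr B_{j+k}}{n^k}.
\]
Let $k$ tend to infinity and apply \eqref{defs}.
\bx

%%%%%%%%%%%%%
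\section{Detection of Grading}\label{S:grading}
%%%%%%%%%%%%%

The contractions which satisfy the Gauss-Bonnet-Chern formula can now be identified. Let $\E_k=\ker(I-D_k)$. By \eqref{compress} one has $\E_k=\H\cap\K_k$, so $\E_k$ consists of the vectors of $\H$ which are homogeneous of degree $k$ in the dilation.

\begin{thm}\label{main}
For a contraction $A=(A_1,\ldots,A_n)$ of finite pure rank, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\crv(A)=\elr(A)$;
\item[$(ii)$] the reduced part $A'$ is graded and $\elr(A')=\elr(A)$;
\item[$(iii)$] $\dim\E_k\geq\elr(A)\,n^k$ for every $k\geq0$;
\item[$(iv)$] the number of eigenvalues of $\Phi^k(I)-\Phi^{k+1}(I)$ in the open interval $(0,1)$, counted with multiplicity, is $o(n^k)$.
\end{itemize}
In particular, a reduced contraction satisfies $\crv(A)=\elr(A)$ if and only if it is graded.
\end{thm}

\Prf
Suppose $(i)$ holds. By Lemma~\ref{reduce},
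\[
\crv(A)=\crv(A')\leq\elr(A')\leq\elr(A),
\]
so all four numbers agree. Apply Lemma~\ref{key} to $A'$, marking its operators with primes. The positive finite rank operator $B'_j-(B'_j)^2$ has trace zero against the injective positive operator $Y|_{\H'}$. It must therefore vanish for every $j$, which proves $(ii)$.

Suppose $(ii)$ holds. Each $D'_k$ is then a projection, being the difference of two comparable projections. By Lemma~\ref{reduce}$(i)$,
\[
\rk D'_k=\tr D'_k\geq\crv(A')\,n^k=\elr(A')\,n^k=\elr(A)\,n^k .
\]
A vector $x$ in $\ran D'_k$ satisfies $(D_kx,x)=(D'_kx,x)=\|x\|^2$. As $D_k$ is a positive contraction, $x$ lies in $\E_k$. This proves $(iii)$.

Suppose $(iii)$ holds. The number in $(iv)$ is $\rk D_k-\dim\E_k$. Since $D_k$ vanishes on $\E_j$ for $j\neq k$, the spaces $\E_0,\ldots,\E_{k-1}$ and $\ran D_k$ are pairwise orthogonal subspaces of $\ran B_{k+1}$. Hence
\[
\rk D_k-\dim\E_k\leq\rk B_{k+1}-\sum_{j=0}^k\dim\E_j
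\leq\rk B_{k+1}-\elr(A)\,\frac{n^{k+1}-1}{n-1},
\]
and the right side is $o(n^k)$ by \eqref{defs}.

Finally, $(iv)$ implies that $\rk D_j\leq\tr D_j+o(n^j)$. Summing over $j<k$ gives $\rk B_k\leq\tr B_k+o(n^k)$, and $(i)$ follows.
\bx

The second condition in $(ii)$ cannot be dropped; see Remark~\ref{needed}. At the top value the theorem returns the freeness theorem \cite[Theorem 3.4]{Kri}, with no assumption of purity.

\begin{cor}\label{free}
A contraction of pure rank $m$ has $\crv(A)=m$ if and only if it is the direct sum of a copy of $L^{(m)}$ and a Cuntz contraction.
\end{cor}

\Prf
If $\crv(A)=m$, then $\elr(A)=m$, and $(iii)$ gives $\dim\E_k\geq mn^k=\dim\K_k$ in the minimal dilation. So $\H$ contains $\sum_k\oplus\,\K_k$. This subspace reduces $A$ to a copy of $L^{(m)}$, and $D_0$ vanishes on its complement. The converse follows from additivity.
\bx

For quotients of Fock space, condition $(iv)$ is a statement of linear algebra about the subspace.

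\begin{cor}\label{subspace}
The quotient by an invariant subspace $\M$ of $\H_n^{(m)}$ satisfies $\crv(A)=\elr(A)$ if and only if
\[
\lim_{k\to\infty}\frac{\dim(\M\cap\K_k)+\dim(\M^\perp\cap\K_k)}{n^k}=m .
\]
\end{cor}

\Prf
The operator $P_kP|_{\K_k}$ has the same non-zero eigenvalues as $D_k$. Its eigenspaces for $0$ and $1$ are $\M\cap\K_k$ and $\M^\perp\cap\K_k$.
\bx

More can be said when there are only finitely many relations. Call a contraction {\bf Fredholm} if the row operator $A$ has finite dimensional kernel. (Its range is closed and of finite co-dimension because the pure rank is finite.) The quotient by a finitely generated invariant subspace $\M$ is Fredholm. Indeed, the map $(x_i)\mapsto\sum_iS_ix_i$ embeds $\ker A$ in $\M\ominus\sum_iS_i\M$, and the dimension of this space is at most the number of generators.

\begin{thm}\label{fredholm}
Let $A$ be a Fredholm contraction. Then
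\begin{itemize}
\item[$(i)$] $\dim\N\leq\tr(I-A^*A)/(n-1)<\infty$;
\item[$(ii)$] $\crv(A)=\elr(A)$ if and only if the compression of $A$ to some co-invariant subspace of finite co-dimension is graded;
\item[$(iii)$] $\crv(A)=0$ if and only if $\elr(A)=0$, and for pure $A$ this happens if and only if $\H$ is finite dimensional;
\item[$(iv)$] $\elr(A)$ belongs to $\bbZ[1/n]$.
\end{itemize}
\end{thm}

\Prf
Since $A(I-A^*A)=D_0A$ has finite rank and $\ker A$ is finite dimensional, $I-A^*A$ has finite rank. The positive operator $Z=I-\Psi(I)$ has trace $\frac1n\tr(I-A^*A)$, and $I-Y=\sum_{k\geq0}\Psi^k(Z)$. Moreover,
\[
\tr\Psi^k(Z)=n^{-k}\tr(Z\,\Phi^k(I))\leq n^{-k}\tr Z .
\]
Thus $\dim\N\leq\tr(I-Y)\leq\frac{n}{n-1}\tr Z$, which is $(i)$.

If the invariants are equal, then $\H'$ serves in $(ii)$ by Theorem~\ref{main} and $(i)$. Conversely, compressing to a co-invariant subspace of finite co-dimension alters $\tr B_k$ and $\rk B_k$ by bounded amounts, so it preserves both invariants.

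If $\crv(A)=\tr(YD_0)=0$, then $\ran D_0$ lies in the invariant subspace $\N$, and hence so does every $\ran B_k$. By $(i)$ these ranks are bounded, so $\elr(A)=0$. If $A$ is also pure, then $B_k$ tends to $I$ and $\H=\N$. The other implications in $(iii)$ are clear.

For $(iv)$ let $\X_k=\ran B_k$, so that $\X_{k+1}=\X_1+A\X_k^{(n)}$. Then
\[
\dim\X_{k+1}=n\dim\X_k+\dim\X_1-\dim\bigl(\ker A\cap\X_k^{(n)}\bigr)-\dim\bigl(\X_1\cap A\X_k^{(n)}\bigr).
\]
The last two dimensions are non-decreasing and bounded. So there is an integer $c$ with $\dim\X_{k+1}=n\dim\X_k+c$ for all large $k$. The sequence $((n-1)\dim\X_k+c)/n^k$ is then eventually constant, and its limit is $\elr(A)$.
\bx

Thus the quotient by a finitely generated $\M$ satisfies the formula exactly when $\M$ has finite co-dimension in an invariant subspace generated by homogeneous polynomials.

\begin{rem}
The argument also gives the converse of the Gauss-Bonnet-Chern theorem on the polyball \cite{Pop_euler}. In that setting $\K=\H_{n_1}\otimes\cdots\otimes\H_{n_d}\otimes\bbC^m$ with all $n_i\geq2$, and $\H$ is co-invariant for the left creation operators of every factor. Read $j$ and $k$ as multi-indices and $w$ as a $d$-tuple of words. Take $Q_k$ and $P_k$ to be the tensor products of the corresponding projections, define $B_k$ and $D_k$ by \eqref{compress}, and replace $n^k$ and $n-1$ by $\prod n_i^{k_i}$ and $\prod(n_i-1)$. Then \eqref{defs} and the first formula in \eqref{diffs} hold as limits along $\bbZ_+^d$, by \cite{Pop_poly,Pop_euler}. Identity \eqref{shift} is unchanged, the $S_w$ with $|w|=k$ are still isometries with orthogonal ranges, and $P_k=\sum_{|w|=k}S_wP_0S_w^*$. Nothing more was used in Section~\ref{S:reduced} or in deducing $(ii)$ from $(i)$, while $(ii)$ gives $(i)$ at once by Lemma~\ref{reduce}. So the invariants of $\H$ agree if and only if $\H\ominus\N$ is spanned by multi-homogeneous polynomials and has the same Euler characteristic as $\H$.
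\end{rem}

%%%%%%%%%%%%%
\section{Stability}\label{S:stability}
%%%%%%%%%%%%%

It is natural to ask whether a contraction whose invariants are nearly equal must be nearly graded. In this section $S$ is the minimal dilation, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Call a co-invariant subspace $\G$ of $\K$ {\it homogeneous} if $\G=\sum_k\oplus\,\G_k$ with $\G_k\subseteq\K_k$. The map $x\mapsto(S_1^*x,\ldots,S_n^*x)$ embeds $\G_{k+1}$ in $\G_k^{(n)}$, so $\dim\G_k/n^k$ decreases to a limit $\delta(\G)$. The compression of $S$ to $\G$ is a pure graded contraction, and both of its invariants equal $\delta(\G)$.

\begin{defn}
The {\bf squared distance} from $A$ to the graded contractions with the same Euler characteristic is
\[
\rho(A)=\inf_{\G}\ \limsup_{k\to\infty}\frac{\|(P-P_\G)P_k\|_2^2}{n^k},
\]
where $\G$ runs over the homogeneous subspaces with $\delta(\G)=\elr(A)$.
\end{defn}

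\begin{thm}\label{stable}
Every contraction $A$ of finite pure rank satisfies
\[
\elr(A)-\crv(A)\ \leq\ \rho(A)\ \leq\ \frac{n+1}{n-1}\bigl(\elr(A)-\crv(A)\bigr).
\]
Each inequality is an equality for some pure contraction with $\crv(A)<\elr(A)$.
\end{thm}

\Prf
Let $\G$ be homogeneous, let $G_k$ be the projection onto $\G_k$, and put $\beta_k=\|P(P_k-G_k)\|_2^2$. Then $\|PG_k\|_2^2=\tr D_k-\beta_k$. The two terms on the right side of
\[
(P-P_\G)P_k=P(P_k-G_k)-(I-P)G_k
\]
have orthogonal ranges, and therefore
\begin{equation}\label{distance}
\|(P-P_\G)P_k\|_2^2=\dim\G_k-\tr D_k+2\beta_k .
\end{equation}
Since $\beta_k\geq0$, the lower bound follows from \eqref{diffs}.

For the upper bound, consider the leading terms of the polynomial relations of $A$, namely
\[
\T_k=\{u\in\K_k: Pu\in\ran B_k\},
\]
and put $\G_k=\K_k\ominus\T_k$. Since $PS_iu=A_iPu$ and $A_i\ran B_k\subseteq\ran B_{k+1}$, one has $S_i\T_k\subseteq\T_{k+1}$. Hence $S_i^*\G_{k+1}\subseteq\G_k$, and $\G=\sum_k\oplus\,\G_k$ is homogeneous. The map induced by $P$ from $\K_k$ to $\ran B_{k+1}/\ran B_k$ is onto and has kernel $\T_k$. So $\dim\G_k=\rk B_{k+1}-\rk B_k$, and $\delta(\G)=\elr(A)$ by \eqref{diffs}.

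Let $\Pi_k$ be the projection onto $\ran B_k$. As $P$ maps $\T_k$ into this range and $D_k\leq I-B_k$,
\[
\beta_k\leq\|\Pi_kPP_k\|_2^2=\tr(\Pi_kD_k)\leq\tr\bigl(\Pi_k(I-B_k)\bigr)=\rk B_k-\tr B_k .
\]
Thus $\limsup\beta_k/n^k\leq(\elr(A)-\crv(A))/(n-1)$, and \eqref{distance} gives the upper bound.

The lower bound is attained whenever $\elr(A)=\prk(A)$, for one can then take $\G_k=\K_k$ and $\beta_k=0$. Pure contractions of this kind with smaller curvature are provided by Theorem~\ref{range}. The upper bound is attained in the example below.
\bx

\begin{eg}
Fix $0<r\leq1/2$ and define $A$ on $\H_n$ by
\[
A_i\xi_e=\sqrt r\,\xi_i\qand A_i\xi_w=\xi_{iw}\qfor w\neq e .
\]
For $k\geq1$ the operator $\Phi^k(I)$ is diagonal. Its entry at $\xi_w$ is $0$, $r$ or $1$ according as $|w|$ is less than, equal to or greater than $k$. So $A$ is pure, of pure rank $n+1$, and $\elr(A)=n$. The non-zero eigenvalues of $D_k$ are $r$, repeated $n^k$ times, and $1-r$, repeated $n^{k+1}$ times. Hence $\crv(A)=r+n(1-r)$ and $\elr(A)-\crv(A)=(n-1)r$.

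Let $\G$ be any homogeneous subspace with $\delta(\G)=n$. Since $\|PP_k\|^2=\|D_k\|=1-r$,
\[
\beta_k=\tr D_k-\|PG_k\|_2^2\geq\tr D_k-(1-r)\dim\G_k=rn^k-o(n^k).
\]
By \eqref{distance}, $\rho(A)\geq(n-1)r+2r=(n+1)r$. This is the upper bound in the theorem.
\end{eg}

%%%%%%%%%%%%%
\section{Positive Curvature and Freeness}\label{S:positive}
%%%%%%%%%%%%%

Maximal curvature produces an exact copy of $L$. It will now be shown that any positive amount produces an asymptotic copy.

\begin{thm}\label{asymptotic}
If $\crv(A)>0$, then there are a constant $c>0$ and operators $W_j:\H_n\to\H$ of norm at most one such that $W_jL_i=A_iW_j$ for all $i$ and $j$, and $W_j^*W_j$ converges to $cI$ in the weak operator topology.
\end{thm}

\Prf
If $\{\eta_a\}$ is an orthonormal basis of $\K_0$, then $\crv(A)=\tr(YD_0)=\sum_a(YP\eta_a,P\eta_a)$. So there is a unit vector $\eta$ in $\K_0$ such that $x=P\eta$ satisfies $c_0=(Yx,x)>0$. Write $x_w=A_wx=PS_w\eta$. The vectors $S_u\eta$ are orthonormal. Hence for each word $w$ the formula $W_w\xi_v=x_{vw}$ defines an operator of norm at most one, and it intertwines $L_i$ with $A_i$. The operators $W_j$ will be chosen from these.

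Let $\bbE_k$ denote the average over the words $w$ of length $k$. The numbers $a_k=\bbE_k\|x_w\|^2$ decrease to $c_0$. Since $x_{vw}=PS_vx_w$, one has $\|S_vx_w-x_{vw}\|^2=\|x_w\|^2-\|x_{vw}\|^2$, and so
\begin{equation}\label{almost}
\frac{1}{n^l}\sum_{|v|=l}\bbE_k\|S_vx_w-x_{vw}\|^2=a_k-a_{k+l}\leq a_k-c_0 .
\end{equation}
In particular $\bbE_k\|S_vx_w-x_{vw}\|^2$ tends to zero for each fixed $v$.

Next, $\bbE_k|(S_ux_w,x_w)|$ tends to zero for each fixed $u\neq e$. To see this, write $w=w'w''$ with $|w''|=\lfloor k/2\rfloor$. By \eqref{almost}, the mean square distance from $x_w$ to $S_{w'}x_{w''}$ tends to zero. Further, $(S_uS_{w'}x_{w''},S_{w'}x_{w''})$ vanishes unless $w'$ is an initial segment of $uw'$. In that case $w'$ is an initial segment of $uuu\cdots$, and there is only one such word of each length. As all the vectors involved have norm at most one, the claim follows.

For $v\neq v'$, the operator $S_{v'}^*S_v$ is $0$, $S_u$ or $S_u^*$ for some $u\neq e$. The last two paragraphs therefore show that, for all words $v$ and $v'$,
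\[
\lim_{k\to\infty}\bbE_k\bigl|(x_{vw},x_{v'w})-\delta_{v,v'}\|x_w\|^2\bigr|=0 .
\]
Because $\|x_w\|\leq1$ and $a_k\geq c_0$, a proportion at least $c_0/2$ of the words of each length satisfy $\|x_w\|^2\geq c_0/2$. So for every $j$ there is a word $w_j$ with $\|x_{w_j}\|^2\geq c_0/2$ and
\[
\bigl|(x_{vw_j},x_{v'w_j})-\delta_{v,v'}\|x_{w_j}\|^2\bigr|<1/j\qfor |v|,|v'|\leq j .
\]
Pass to a subsequence along which $\|x_{w_j}\|^2$ converges to some $c$, and put $W_j=W_{w_j}$.
\bx

A pure contraction of pure rank $m$ has the functional calculus $f(A)=Pf^{(m)}|_\H$ for $f$ in $\fL_n$. This map is completely contractive and $\wot$-continuous, and it extends the polynomial calculus.

\begin{cor}\label{isometric}
If $\crv(A)>0$, then $\|p(A)\|=\|p(L)\|$ for every polynomial $p$ in $n$ non-commuting variables. If $A$ is also pure, then its functional calculus is completely isometric on $\fL_n$.
\end{cor}

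\Prf
The relation $f(A)W_j=W_jf$ holds for $f=p(L)$, and in the pure case it extends to all $f$ in $\fL_n$ by continuity. For $y$ in $\H_n$,
\[
c\|fy\|^2=\lim_j\|W_jfy\|^2\leq\|f(A)\|^2\lim_j\|W_jy\|^2=c\|f(A)\|^2\|y\|^2 .
\]
So $\|f(A)\|\geq\|f\|$. The same computation with ampliations of $W_j$ applies to matrices over $\fL_n$. The reverse inequality is clear in the pure case, and for polynomials it is Popescu's von Neumann inequality $\|p(A)\|\leq\|p(L)\|$ \cite{Pop_vN}.
\bx

Consequently a pure contraction which is annihilated by a single non-zero element of $\fL_n$ has zero curvature. For polynomial relations, a standard count disposes of the Euler characteristic as well.

\begin{prop}\label{relation}
If $p(A)=0$ for some non-zero polynomial $p$, then $\crv(A)=\elr(A)=0$.
\end{prop}

\Prf
Order the words by length and then lexicographically, and let $u$ be the largest word occurring in $p$. One may assume $\H\neq\{0\}$, so that $d=|u|\geq1$. If $w$ contains $u$ as a block of consecutive letters, then $A_w$ is a linear combination of operators $A_v$ with $v<w$. Hence $\ran B_k$ is spanned by the spaces $A_w\ran D_0$ for which $|w|<k$ and $w$ does not contain $u$. There are at most $n^d(n^d-1)^{\lfloor l/d\rfloor}=o(n^l)$ such words of length $l$. So $\rk B_k=o(n^k)$.
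\bx

In particular both invariants vanish as soon as two of the $A_i$ commute. This answers the question of Spronk stated after \cite[Proposition 3.5]{Kri}. Remark~\ref{needed} shows that the proposition does not extend to relations in $\fL_n$.

%%%%%%%%%%%%%
\section{Examples}\label{S:examples}
%%%%%%%%%%%%%

Theorem~\ref{main} is first applied to the examples which prompted the problem.

\begin{eg}
The decaying atomic contractions of \cite[Example 5.1]{Kri} are defined by a word $i_1\cdots i_d$ and scalars $\lambda_1,\ldots,\lambda_d$ of modulus at most one. The space has an orthonormal basis $\{\xi_{s,w}\}$, where $s$ is taken modulo $d$ and $w$ does not end in $i_s$. The action is $A_{i_s}\xi_{s,e}=\lambda_s\xi_{s+1,e}$, with $A_i\xi_{s,w}=\xi_{s,iw}$ in all other cases.

The operator $Y$ is diagonal. For each basis vector there is a letter $i$ such that every $A_{wi}$ preserves its norm, so $Y\geq\frac1nI$ and $A$ is reduced. The operators $\Phi^k(I)$ are also diagonal. Their entries are products of the numbers $|\lambda_s|^2$, and each $|\lambda_s|^2$ occurs in $\Phi(I)$. Therefore $\crv(A)=\elr(A)$ if and only if every $|\lambda_s|$ is $0$ or $1$. This corrects the criterion suggested in \cite[Remark 5.6]{Kri}, which allowed only the two constant sequences.
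\end{eg}

The next family is flexible enough to give the joint range of the invariants.

\begin{eg}\label{product}
Every word has a unique expression
\[
w=1^{l_r}\,i_r\,1^{l_{r-1}}\cdots i_1\,1^{l_0},\qquad r\geq0,\quad l_j\geq0,\quad 2\leq i_j\leq n .
\]
Identify $\xi_w$ with $z^{l_r}\otimes\cdots\otimes z^{l_0}$ in a tensor power of the Hardy space $H^2$ of the disk. Then $\H_n$ becomes the direct sum of spaces $(H^2)^{\otimes(r+1)}$, one for each string $i_r\cdots i_1$. The operator $L_1$ is the shift on the leftmost factor. For $i\geq2$, the operator $L_i$ sends a vector $x$ of the summand $i_r\cdots i_1$ to the vector $1\otimes x$ of the summand $i\,i_r\cdots i_1$.

Let $\theta_0,\theta_1,\ldots$ be functions on the disk, each of which is inner or zero, with $\theta_0$ not a unimodular constant. Put $\V_j=H^2\ominus\theta_jH^2$ and $N_j=\dim\V_j\leq\infty$. The subspace
\[
\H=\sum_{r\geq0}\ \sum_{i_r\cdots i_1}\oplus\ \V_r\otimes\cdots\otimes\V_0
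\]
is co-invariant and is not orthogonal to $\xi_e$. So the quotient $A$ by $\M=\H^\perp$ is pure and has pure rank one.

Two special cases should be noted. If every $\theta_j$ is a finite Blaschke product, then the polynomials in $\theta_jH^2$ are dense in it, and hence $\M$ is generated by polynomials. If $\theta_j=0$ for all $j\geq1$, then $\M$ is generated by the single vector $\theta_0$.
\end{eg}

For a function $\theta=\sum_p\hat\theta(p)z^p$ in $H^2$ define
\[
\kappa(\theta)=\sum_{p\geq0}\frac{|\hat\theta(p)|^2}{n^p}=\frac1{2\pi}\int_0^{2\pi}\bigl|\theta(n^{-1/2}e^{i\tau})\bigr|^2\,d\tau .
\]

\begin{lem}\label{formulas}
The contraction of Example~\ref{product} satisfies
\[
\crv(A)=\prod_{j\geq0}\bigl(1-\kappa(\theta_j)\bigr)\qand\elr(A)=\prod_{j\geq0}\bigl(1-n^{-N_j}\bigr).
\]
\end{lem}

\Prf
Choose letters $\omega_1,\omega_2,\ldots$ independently and uniformly, and put $w_k=\omega_k\cdots\omega_1$. The lengths $l_0,l_1,\ldots$ of the successive, possibly empty, runs of the letter $1$ are almost surely finite. They are independent, and $l_j\geq p$ with probability $n^{-p}$.

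By \eqref{compress}, $\tr D_k/n^k$ is the expectation of $\|P\xi_{w_k}\|^2$. This quantity is non-increasing in $k$, because $P\xi_{iw}=A_iP\xi_w$. At the moment when the run $l_r$ is completed, it equals $\prod_{j\leq r}\|P_{\V_j}z^{l_j}\|^2$. By \eqref{diffs}, bounded convergence and independence, $\crv(A)$ is the product of the expectations of
\[
\|P_{\V_j}z^{l_j}\|^2=1-\sum_{p\leq l_j}|\hat\theta_j(p)|^2 .
\]
These expectations are $1-\kappa(\theta_j)$.

The space $\theta_jH^2$ contains a non-zero polynomial of degree $d$ only if $\theta_j$ is a Blaschke product of degree at most $d$. So the vectors $P_{\V_j}z^l$ with $l<N_j$ are linearly independent, and they span $\V_j$ when $N_j$ is finite. Call a word admissible if its runs satisfy $l_j<N_j$ for $0\leq j\leq r$. It follows that the vectors $P\xi_w$, with $w$ admissible and $|w|<k$, form a basis of $\ran B_k$. Hence $(\rk B_{k+1}-\rk B_k)/n^k$ is the probability that $w_k$ is admissible. These events decrease to the event that $l_j<N_j$ for all $j$, whose probability is $\prod_j(1-n^{-N_j})$.
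\bx

\begin{thm}\label{range}
Let $n\geq2$ and $m\geq1$. The set of pairs $(s,t)=(\crv(A),\elr(A))$ is as follows.
\begin{itemize}
\item[$(i)$] For pure contractions of pure rank $m$, it is the triangle $0\leq s\leq t\leq m$.
\item[$(ii)$] For quotients of $\H_n^{(m)}$ by invariant subspaces generated by polynomials, it consists of $(m,m)$ and all pairs with $0\leq s\leq t<m$.
\item[$(iii)$] For pure Fredholm contractions of pure rank $m$, it consists of $(0,0)$ and all pairs with $0<s\leq t\leq m$ and $t\in\bbZ[1/n]$.
\end{itemize}
\end{thm}

\Prf
No other pairs can occur. For $(i)$ this is the basic inequality, and for $(iii)$ it follows from Theorem~\ref{fredholm}. For $(ii)$, suppose $\M$ contains a non-zero polynomial $f$ of degree $d$. The vectors $S_wf$ with $|w|<k-d$ are linearly independent, as is seen from their terms of top degree, and they lie in $\M\cap\ran Q_k$. Hence $\elr(A)\leq m-n^{-d}$. Thus $t=m$ forces $\M=\{0\}$.

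The pair $(0,0)$ is attained in all three classes by the zero $n$-tuple on $\bbC^m$, and $(m,m)$ by $L^{(m)}$. For the remaining pairs it is enough to treat $m=1$. Indeed, write $t=t_1+\cdots+t_m$ with $0\leq t_i\leq1$, taking $t_i=t/m$ in $(ii)$ and $t_i\in\bbZ[1/n]$ in $(iii)$. Then form a direct sum of examples for the pairs $(st_i/t,\,t_i)$.

Two families of inner functions are needed. For $N\geq1$ and $0\leq a<1$, the Blaschke product $\bigl(\frac{z-a}{1-az}\bigr)^N$ has degree $N$. Its value of $\kappa$ is continuous in $a$, equals $n^{-N}$ at $a=0$ and tends to $1$ as $a$ does. So every value in $[n^{-N},1)$ is taken. Similarly, the singular inner functions $\exp\bigl(-a\frac{1+z}{1-z}\bigr)$ with $a>0$ give every value of $\kappa$ in $(0,1)$, and their model spaces are infinite dimensional.

Suppose first that $t=1$. For $0<s<1$, let $\theta_0$ be singular with $\kappa(\theta_0)=1-s$, and let $\theta_j=0$ for $j\geq1$. For $s=0$, let all the $\theta_j$ equal one singular inner function. Lemma~\ref{formulas} gives the pair $(s,1)$ in both cases.

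Suppose next that $0<t<1$. Inductively, let $N_j$ be the least positive integer with $\prod_{i\leq j}(1-n^{-N_i})>t$. The infinite product has some value $t'\geq t$, and its convergence forces $N_j\to\infty$. If $t'>t$, then any $N$ with $t'(1-n^{-N})>t$ would be an upper bound for all the $N_j$. So $t'=t$. Choose numbers $\gamma_j$ in $(0,1]$ with product $s/t$, and then Blaschke products $\theta_j$ of degree $N_j$ with
\[
1-\kappa(\theta_j)=\gamma_j(1-n^{-N_j}).
\]
By Lemma~\ref{formulas} the invariants are $s$ and $t$, and $\M$ is generated by polynomials. This proves $(i)$ and $(ii)$.

For $(iii)$, let $0<s\leq t=q/n^N\leq1$, where $q$ and $N$ are positive integers. By the case $t=1$, there is a cyclic or zero invariant subspace $\M_0$ whose quotient $A^0$ has invariants $s/t$ and $1$. Choose a set $V$ of $q$ words of length $N$, and let
\[
\M=\sum_{v\in V}\oplus\,R_v\M_0\ \oplus\sum_{|v|=N,\ v\notin V}\oplus\,R_v\H_n .
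\]
This subspace is finitely generated and orthogonal to $\xi_e$, so the quotient $A$ by it is Fredholm of pure rank one. For $k\geq N$ and $|v|=N$ one has $Q_kR_v=R_vQ_{k-N}$. Hence $B_k$ is the direct sum of the identity on $\ran Q_N$ and $q$ copies of $I-\Phi_{A^0}^{k-N}(I)$. The invariants of $A$ are therefore $q/n^N$ times those of $A^0$, as required.
\bx

\begin{rem}\label{needed}
Let $\theta$ be a non-constant singular inner function, and take $\theta_j=\theta$ for all $j$. Then $A$ is pure of pure rank one, $\theta(A_1)=0$, and
\[
\crv(A)=0\qand\elr(A)=1 .
\]
As in the proof of Theorem~\ref{fredholm}$(iii)$, every vector is null. So the reduced part is trivially graded, and the condition $\elr(A')=\elr(A)$ in Theorem~\ref{main} is needed.

Now take $\theta_0=\theta$ and $\theta_1=1$. Then $A=(T,0,\ldots,0)$, where $T$ is the compressed shift on $H^2\ominus\theta H^2$, and both invariants vanish. The operator $T$ has no eigenvalues, so $A$ has no non-zero finite dimensional invariant subspace. It is not graded either, since $D_0$ has the eigenvalue $1-|\theta(0)|^2$. Thus Theorem~\ref{fredholm}$(ii)$ fails without the Fredholm hypothesis.
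\end{rem}

\begin{rem}
Popescu asks in the introduction of \cite{Pop_euler} whether the Gauss-Bonnet-Chern formula holds for all invariant subspaces generated by polynomials, as it does in the commutative case \cite{Fang}. A negative answer is already implicit in \cite[Example 5.7]{Kri}, because the contraction there is the quotient by the subspace generated by $\xi_1-\lambda\xi_e$. Theorem~\ref{range}$(ii)$ gives the full extent of the failure: for such subspaces the curvature can be zero while the Euler characteristic is any number less than $m$. Corollary~\ref{subspace} says exactly when the formula survives.
\end{rem}

\bigskip
\noindent 2000 {\it Mathematics Subject Classification.} 47A13, 47A20.

\end{document}
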